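\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,xspace,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\push}{\emph{push}\xspace}
\newcommand{\pull}{\emph{pull}\xspace}
\newcommand{\pushpull}{\emph{push\&pull}\xspace}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\En}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\setlist[enumerate]{label=(\alph*),itemsep=0pt}

\begin{document}

\title{A Square-Root Law for Randomized Rumour Spreading}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how the spectral gap $\gamma$ of a network controls the broadcast protocols \push, \pull and \pushpull. On every regular graph with $n$ vertices, whatever its degree, all three finish within $O(\log n/\sqrt\gamma)$ rounds with high probability. The known conductance bound gives $O(\log n/\gamma)$; the new bound is never weaker than the conductance bound and can be quadratically stronger. For arbitrary graphs we find the worst-case runtime of each protocol, up to an absolute constant, as a function of the gap, the minimum and maximum degree, and the probability that a transmission succeeds.

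For almost regular graphs we obtain corresponding square-root bounds in terms of the mixing time, the hitting time and the log-Sobolev constant. They close, up to logarithmic factors, the gap left by Els\"asser and Sauerwald for the smallest ratio of cover time to broadcast time. We also show that the square-root law survives the adversarial deletion of any fraction below $\gamma/2$ of the edges at each vertex, and that this threshold is best possible.

The proofs rest on a new energy inequality: on any regular graph, the times at which the two ends of a random edge learn the rumour by \pull differ by $O(1)$ in mean square.
\end{abstract}

\section{Introduction}

Rumour spreading is a basic mechanism by which a network without central control distributes information. Its three standard forms go back to \cite{FG,Demers,Karp}. One vertex of a connected graph knows a rumour at time $0$, and in each round every vertex calls a uniformly random neighbour, independently of everything else. Under \push the rumour passes from an informed caller to the vertex it calls. Under \pull it passes from an informed vertex to those that call it. Under \pushpull (abbreviated \emph{pp}) it passes both ways. To model transmission failures, each call is \emph{successful} independently with probability $q\in(0,1]$, and only successful calls carry the rumour.

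For $\mathcal P\in\{push,pull,pp\}$ the \emph{runtime} $T_{\mathcal P}(G,v,q)$ is the number of rounds until all vertices of $G$ are informed when the rumour starts at $v$. On the complete graph $K_n$, for fixed $q$, all three runtimes have order $\log n$, and much finer estimates are known \cite{DK}.

\paragraph{Contribution \& Related Work}
Let $\gamma=1-\lambda_2$, where $\lambda_2$ is the second largest eigenvalue of the transition matrix of simple random walk on $G$. Panagiotou, P\'erez-Gim\'enez, Sauerwald and Sun \cite{PPSS} proved that \push is asymptotically as fast as on $K_n$ if the graph is nearly regular and all nontrivial eigenvalues tend to $0$. Daknama, Panagiotou and Reisser \cite{DPR}, whose paper is our starting point, extended this to all three protocols with failures; see also \cite{ORSS}. They went on to study what happens when an adversary deletes fewer than half of the edges at each vertex of such a graph. Behind their work lies a general question: how does the runtime deteriorate as the expansion gets worse, the degrees become uneven and transmissions fail? We answer it, up to constant factors, for the whole range of these parameters.

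The main general bound so far uses the conductance $\phi$. By Giakkoupis \cite{G11} and Chierichetti, Giakkoupis, Lattanzi and Panconesi \cite{CGLP}, \pushpull takes $O(\log n/\phi)$ rounds on every graph, and so do \push and \pull on regular graphs. This is optimal as a function of $\phi$. Cheeger's inequality $\gamma/2\le\phi\le\sqrt{2\gamma}$ turns it into $O(\log n/\gamma)$. Boyd, Ghosh, Prabhakar and Shah \cite{BGPS} and Sauerwald \cite{S10} gave bounds that are linear in a mixing time of the walk. There is also an optimal bound in terms of vertex expansion \cite{G14}, which is not comparable with ours.

On the other hand, the diameter of a graph is only $O(\log n/\sqrt\gamma)$, see \cite{Chung}. This is the time needed by flooding, in which every vertex talks to all its neighbours in every round. We show that on regular graphs one random call per vertex and round achieves the same guarantee.

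The closest earlier results that we know give a square root at the price of a factor that can grow with the degree. Feige, Peleg, Raghavan and Upfal \cite{FPRU} bound \push by $O(\Delta(\operatorname{diam}G+\log n))$, where $\Delta$ is the maximum degree. This settles the case of bounded degree. Even et al.\ \cite{Even} accelerate asynchronous gossip averaging. As averaging cannot finish before information has spread, their theorem implies the bound $O(\sqrt{dR/\gamma}\,\log n)$ for asynchronous spreading on $d$-regular graphs, where $R$ is the largest effective resistance of an edge. The factor $dR$ is bounded on edge-transitive graphs, but it equals $d$ as soon as there is a bridge.

Estimating the gain of one round at a time cannot give a square root. If two cliques are joined by a sparse cut and one of them is informed, the next round enlarges the informed set by a factor $1+O(\gamma)$ only. We use two other ideas.
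\begin{itemize}
\item We treat the arrival times of the rumour as a random function on the vertices and bound its \emph{Dirichlet energy}. Inserted into a Poincar\'e inequality, this bounds the square of the time in which the informed set doubles.
\item The energy is controlled by a sum of expected waiting times, one for each vertex, which we bound by a deterministic \emph{packing} argument. A vertex for which the rumour must wait $r$ rounds brings about $r^2$ new vertices within reach, as long as $r^2$ is below the minimum degree. So such vertices are rare, in whatever order the graph gets informed.
\end{itemize}

\subsection{Results}

Throughout, $G=(V,E)$ is a connected simple graph with $n\ge2$ vertices, minimum degree $\delta$, maximum degree $\Delta$ and spectral gap $\gamma$, and $\kappa=\Delta/\delta$. Unless stated otherwise, $v\in V$ and $q\in(0,1]$ are arbitrary. The letters $C,c$ denote positive absolute constants, and $C_\kappa,c_\kappa$ depend only on an upper bound for $\kappa$.

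\begin{theorem}\label{thm:regular}
For each $\mathcal P\in\{push,pull,pp\}$, with probability at least $1-1/n$,
\[
T_{\mathcal P}(G,v,q)\le C\kappa\,\frac{\log n}{q\sqrt\gamma}.
\]
\end{theorem}

Since $1/\sqrt\gamma\le\sqrt2/\phi$, this contains the conductance bound for almost regular graphs. The gain can be quadratic. If copies of $K_{d,d}$ are joined by single edges in the pattern of a cubic expander, then $\gamma$ and $\phi$ have order $d^{-2}$. The conductance bound gives $d^2\log n$, whereas Theorem~\ref{thm:regular} gives the correct order $d\log n$.

Theorem~\ref{thm:regular} follows from our main result, which gives the exact dependence on the degrees. Put
\[
F_{pp}=\frac1{\sqrt\gamma}+\min\Big\{\frac1{\delta\gamma},\sqrt{\frac{\Delta}{\delta\gamma}}\Big\},
\qquad
F_{push}=F_{pull}=F_{pp}+\min\Big\{\Delta,\ \frac\Delta\delta\Big(1+\frac1{\delta\gamma}\Big)\Big\}.
\]

\begin{theorem}\label{thm:main}
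For each $\mathcal P\in\{push,pull,pp\}$, with probability at least $1-1/n$,
\[
T_{\mathcal P}(G,v,q)\le Cq^{-1}F_{\mathcal P}\log n .
\]
\end{theorem}

In particular \pushpull obeys the square-root law on every graph with $\delta\ge\gamma^{-1/2}$, however large its maximum degree. The next result shows that Theorem~\ref{thm:main} is optimal for all values of the parameters.

\begin{theorem}\label{thm:tight}
Let $1\le\delta\le\Delta$ be integers, $\gamma,q\in(0,1]$ and $\mathcal P\in\{push,pull,pp\}$, and let $F_{\mathcal P}$ be defined by these numbers. There are arbitrarily large graphs $G$ with all degrees in $[\delta,4\Delta]$ and spectral gap at least $c\gamma$, and vertices $v$, such that with probability at least $n^{-1/2}$
\[
T_{\mathcal P}(G,v,q)\ge cq^{-1}F_{\mathcal P}\log n .
\]
\end{theorem}

The square-root law also holds for finer parameters of the walk. Let $d(x)$ be the degree of $x$, and write $\vol(S)=\sum_{x\in S}d(x)$ and $M=\vol(V)$. For $f:V\to\mathbb R$ put
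\[
\En(f)=\sum_{xy\in E}(f(x)-f(y))^2,\qquad \|f\|^2=\sum_{x\in V}d(x)f(x)^2 .
\]
For $m\ge\delta$ let $\Lambda(m)$ be the minimum of $\En(f)/\|f\|^2$ over all $f\neq0$ whose support has volume at most $m$. This is a version of the spectral profile of Goel, Montenegro and Tetali \cite{GMT}. Set $m_j=2^{-j}M$ and $J=\lfloor\log_2(M/\delta)\rfloor\le2\log_2n$.

The log-Sobolev constant $\rho$ is the largest number such that $\rho\sum_xd(x)f(x)^2\log(Mf(x)^2/\|f\|^2)\le\En(f)$ for all $f\ne0$. The uniform mixing time $t_{\rm mix}$ is the least $t$ for which the $t$-step probability of the lazy walk from $x$ to $y$ is at most $\frac32d(y)/M$ for all $x,y$. Finally, $t_{\rm hit}$ and $t_{\rm cov}$ are the largest expected hitting and cover times of simple random walk.

\begin{theorem}\label{thm:walk}
For each $\mathcal P\in\{push,pull,pp\}$, the expectation of $T_{\mathcal P}(G,v,q)$ is at most $C_\kappa/q$ times each of
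\[
\sum_{j=1}^J\frac1{\sqrt{\Lambda(m_j)}},\qquad \sqrt{\frac{\log n}{\rho}},\qquad \sqrt{t_{\rm mix}\log n},\qquad \sqrt{t_{\rm hit}} .
\]
\end{theorem}

On the hypercube $\rho$ has order $1/\log n$ \cite{DSC}. So the second bound gives the correct order $\log n$, found in \cite{FPRU} by an argument specific to that graph, whereas the conductance bound gives $\log^2n$.

Els\"asser and Sauerwald \cite{ES} studied the ratio $\mathcal R(G)=t_{\rm cov}/\max_v\E[T_{push}(G,v,1)]$. For bounded $\kappa$ they proved lower bounds of orders $\sqrt{n/\delta}$ and $\delta^2/n$, up to logarithmic factors. They also constructed such graphs with $\mathcal R(G)=O(\max\{\sqrt n,\delta\}\log^2n)$. We show that their examples are extremal up to logarithmic factors.

\begin{corollary}\label{cor:cover}
$\mathcal R(G)\ge c_\kappa\max\{\sqrt{n\log n},\delta\}$.
\end{corollary}

Our last result concerns local resilience, the notion of robustness introduced to this subject in \cite{DPR}.

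\begin{theorem}\label{thm:robust}
Suppose that $G$ has spectral gap at least $\gamma_0\in(0,1]$, and let $0<\varepsilon\le1/2$. Let $\tilde G$ arise from $G$ by deleting at most a $(1/2-\varepsilon)\gamma_0$ fraction of the edges at each vertex. Then for each $\mathcal P\in\{push,pull,pp\}$
\[
\E[T_{\mathcal P}(\tilde G,v,q)]\le \frac{C_\kappa}{q\sqrt{\gamma_0}}\Big(\log n+\frac1{\sqrt\varepsilon}\Big).
\]
On the other hand, there are regular graphs that can be disconnected by deleting a $\gamma/2$ fraction of the edges at each vertex.
\end{theorem}

As $\gamma_0\to1$ the threshold becomes the fraction $1/2$ of \cite{DPR}. Our estimates hold up to constant factors, so they do not recover the leading constants found there. In exchange they apply for every value of the gap, and $\varepsilon$ can be as small as $1/\log^2n$ without changing the order of the bound.

\paragraph{Outline}
Section~\ref{sec:tools} proves the energy inequality and collects the facts that reduce all three protocols to \pull. Subsection~\ref{sec:upper} derives Theorems~\ref{thm:regular} and~\ref{thm:main}, and Subsection~\ref{sec:lower} constructs the matching examples. Subsection~\ref{sec:walk} treats the other random walk parameters and Subsection~\ref{sec:robust} the edge deletions.

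\paragraph{Further Notation}
We write $N(x)$ for the neighbourhood of $x$ and $e(x,S)=|N(x)\cap S|$. The transition matrix is $P$, so $Pf(x)$ is the average of $f$ over $N(x)$. Unless another protocol is named, $I_t$ is the set informed by \pull after $t$ rounds, $U_t=V\setminus I_t$, and $T(x)=\min\{t:x\in I_t\}$. We write $\Prob_A$ and $\E_A$ when $I_0=A\neq\emptyset$, and $\E_t$ for the expectation given the first $t$ rounds. Logarithms without a base are natural.

\section{Tools \& Techniques}\label{sec:tools}

The main technical result is the following inequality. It is the case $s=m=\infty$ of Proposition~\ref{prop:energy} below.

\begin{theorem}\label{thm:energy}
For every nonempty $A\subseteq V$,
\[
\E_A\Big[\sum_{xy\in E}(T(x)-T(y))^2\Big]\le C\kappa q^{-2}|E| .
\]
\end{theorem}

\paragraph{Basic facts.}
Run all protocols with the same calls. Then enlarging the initial set enlarges the informed set at all times, and \pushpull informs every vertex at least as early as \pull. In particular, suppose that a goal such as informing a given vertex is reached from $A$ within $t$ rounds with probability at least $p$. Then the same holds in each later block of $t$ rounds, whatever has happened before, and so the expected time to reach the goal is at most $t/p$. We call this \emph{restarting}.

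Reversing the order of $t$ rounds of calls gives the well-known \emph{duality}, see \cite{G11,CGLP}. The probability that \push started at $x$ informs $y$ within $t$ rounds equals the probability that \pull started at $y$ informs $x$ within $t$ rounds. The same identity holds with \pushpull on both sides.

\begin{lemma}\label{lem:profile}
For $m\ge\delta$ we have $\max\{\gamma(1-m/M),\,1-m/\delta^2\}\le\Lambda(m)\le1$.
\end{lemma}
\begin{proof}
The indicator of a vertex of degree $\delta$ gives the upper bound. Let $f$ have support $S$ with $\vol(S)\le m$. The variational formula for $\gamma$ and the Cauchy--Schwarz inequality give
\[
\En(f)\ge\gamma\Big(\|f\|^2-\frac1M\Big(\sum_xd(x)f(x)\Big)^2\Big)\ge\gamma(1-m/M)\|f\|^2 .
\]
Moreover $\|f\|^2-\En(f)=2\sum_{xy\in E}f(x)f(y)\le|S|\sum_xf(x)^2\le(m/\delta^2)\|f\|^2$.
\end{proof}

\paragraph{A potential for informed sets.}
Fix a real number $r\ge1$ with $r^2\le\delta/2$, and put $b=\lceil r/q\rceil$. For $A\subseteq V$ define
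\[
\alpha_A=\max\{\one_A,\min\{1,rP\one_A\}\},\qquad
\beta_A=\max\{\one_A,\min\{1,rP\alpha_A\}\},\qquad
\Psi(A)=\sum_{z\in V}d(z)\beta_A(z).
\]
All three are nondecreasing in $A$, and $\vol(A)\le\Psi(A)\le M$. One should think of $\Psi(A)$ as the volume that $A$ informs in two hops of $b$ rounds each.

\begin{lemma}\label{lem:increment}
For $y\notin A$,
\[
\Psi(A\cup\{y\})-\Psi(A)\ge r^2d(y)\big(1-2P\alpha_A(y)-2P^2\beta_A(y)\big).
\]
\end{lemma}
\begin{proof}
Let $A'=A\cup\{y\}$, $Y=\{z\in N(y):\alpha_A(z)\le1/2\}$ and $g(z)=r\one_Y(z)/d(z)$. For $z\in Y$ we have $rP\one_{A'}(z)=\alpha_A(z)+r/d(z)\le1$. Hence $\alpha_{A'}\ge\alpha_A+g$ everywhere.

If $\beta_A(w)\le1/2$, then $\beta_A(w)=rP\alpha_A(w)$. Since $rPg(w)\le r^2/\delta\le1/2$, it follows that $\beta_{A'}(w)\ge\beta_A(w)+rPg(w)$. Furthermore
\[
d(w)\,rPg(w)=r^2\sum_{z\in Y\cap N(w)}\frac1{d(z)}=r^2d(y)\sum_{z\in Y}P(y,z)P(z,w).
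\]
Sum over all $w$ with $\beta_A(w)\le1/2$. We find that $\Psi(A')-\Psi(A)$ is at least $r^2d(y)$ times the probability that a random walk $y,X_1,X_2$ has $\alpha_A(X_1)\le1/2$ and $\beta_A(X_2)\le1/2$. Markov's inequality completes the proof.
\end{proof}

The next lemma relates $\Psi$ to the protocol. Its second part uses the variance bound for self-bounding functions, which was applied to rumour spreading in \cite{DPR}.

\begin{lemma}\label{lem:twohop}
Let $A\neq\emptyset$.
\begin{enumerate}
\item If $\Prob_A[y\in I_{4b}]<2^{-8}$, then $\Psi(A\cup\{y\})-\Psi(A)\ge r^2d(y)/2$.
\item If $m>0$ and $\Psi(A)>128(m+r\Delta)$, then $\Prob_A[\vol(I_{2b})>m]\ge1/4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $B$ consist of $A$ and all vertices that make a successful call to $A$ in rounds $1,\dots,b$. Let $B'$ consist of $B$ and all vertices that make a successful call to $B$ in rounds $b+1,\dots,2b$. Then $B\subseteq I_b$ and $B'\subseteq I_{2b}$.

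We use the inequality $1-e^{-u}\ge\frac12\min\{1,u\}$ for $u\ge0$. It shows that the independent events $\{z\in B\}$ have probability at least $\alpha_A(z)/2$. Likewise, given $B$, the events $\{z\in B'\}$ are independent and have probability at least $\zeta(z)/2$, where
\[
\zeta=\max\{\one_A,\min\{1,rP\one_B\}\}.
\]
The variable $rP\one_B(z)$ is a sum of independent variables $Y_x=r\one_B(x)/d(z)\in[0,1]$, $x\in N(z)$. As $\min\{1,\sum Y_x\}\ge1-\prod(1-Y_x)$, we get for $z\notin A$
\begin{equation}\label{eq:zeta}
\E[\zeta(z)]\ge1-\exp\big(-rP\alpha_A(z)/2\big)\ge\beta_A(z)/4 .
\end{equation}
The bound $\E[\zeta(z)]\ge\beta_A(z)/4$ is trivial for $z\in A$.

We show (a). Put $u_t(z)=\Prob_A[z\in I_t]$. We have seen that $u_b\ge\alpha_A/2$ and $u_{2b}\ge\beta_A/8$. In $b$ rounds a vertex makes a successful call with probability at least $1/2$, and the first such call goes to a uniform neighbour, independently of the past. So $u_{t+b}\ge\frac12Pu_t$, which gives $u_{4b}\ge u_{2b}\ge\frac14P\alpha_A$ and $u_{4b}\ge\frac1{32}P^2\beta_A$. The assumption of (a) therefore implies $y\notin A$, $P\alpha_A(y)<1/64$ and $P^2\beta_A(y)<1/8$. Now apply Lemma~\ref{lem:increment}.

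For (b) consider
\[
Z=\sum_zd(z)\zeta(z)=\vol(A)+\sum_{z\notin A}\min\{d(z),\,r\,e(z,B)\},
\]
and let $Z_x$ be the last expression with $B\setminus\{x\}$ in place of $B$. Then $0\le Z-Z_x\le r\Delta$. Each summand is a concave function of $e(z,B)$ that vanishes at $0$, so $\sum_x(Z-Z_x)\le Z$. The Efron--Stein inequality \cite[Chapter~3]{BLM} yields
\[
\operatorname{Var}[Z]\le\sum_x\E[(Z-Z_x)^2]\le r\Delta\,\E[Z].
\]
By \eqref{eq:zeta}, $\E[Z]>32(m+r\Delta)$. Chebyshev's inequality gives $Z>16(m+r\Delta)$ with probability at least $7/8$. Given such a $B$, the variable $\vol(B')$ has mean $\mu\ge Z/2>8(m+\Delta)$ and variance at most $\Delta\mu$. So it exceeds $\mu/2>m$ with probability at least $1/2$.
\end{proof}

\paragraph{The energy of the arrival times.}
We need a version of Theorem~\ref{thm:energy} for the stopped process. Fix $s\in\mathbb N\cup\{\infty\}$ and $m\in(0,\infty]$, and define
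\[
\sigma=\inf\{t:\vol(I_t)>m\},\qquad \tau=\min\{s,\sigma\},\qquad h(A,y)=\E_A[\min\{T(y),\tau\}].
\]
The function $h$ is nonincreasing in $A$. Put $a=\min\{qs,\Delta\}$. For a given initial set $A$ write
\[
(m_*,\Delta_*)=\begin{cases}(\vol(V\setminus A),\,0)&\text{if }m=\infty,\\ (m,\,\Delta)&\text{if }m<\infty,\end{cases}
\qquad W=\Big(1+\frac a\delta\Big)m_*+a\Delta_* .
\]

\begin{lemma}[Packing]\label{lem:packing}
Let $y_1,y_2,\dots$ enumerate $V\setminus A$ and put $A_i=A\cup\{y_1,\dots,y_i\}$. If each $y_i$ has a neighbour in $A_{i-1}$, then
\[
\sum_id(y_i)\,h(A_{i-1},y_i)\le CW/q .
\]
\end{lemma}
\begin{proof}
Write $h_i=h(A_{i-1},y_i)$ and $S(u)=\sum_{i:h_i>u}d(y_i)$. In every round $y_i$ successfully calls a given neighbour with probability at least $q/\Delta$, so $h_i\le a/q$. Moreover
\begin{equation}\label{eq:trivial}
S(0)\le m_*+\Delta_* .
\end{equation}
This is clear for $m=\infty$. For $m<\infty$ it holds because $h_i>0$ forces $\vol(A_{i-1})\le m$.

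Now let $1\le r\le\sqrt{\delta/2}$, with $b$ and $\Psi$ as above, and suppose that $h_i>2^{11}r/q$. As $b\le2r/q$, we have $h_i>2^8\cdot4b$. By restarting,
\[
\Prob_{A_{i-1}}[\min\{T(y_i),\sigma\}\le4b]<2^{-8}.
\]
Lemma~\ref{lem:twohop} then gives $\Psi(A_i)-\Psi(A_{i-1})\ge r^2d(y_i)/2$ and, if $m<\infty$, also $\Psi(A_{i-1})\le128(m+r\Delta)$.

If $m=\infty$, the increments of $\Psi$ add up to at most $M-\vol(A)=m_*$. Hence $S(2^{11}r/q)\le2m_*/r^2$. If $m<\infty$, we add the increments for all these indices $i$ except the last one, and obtain $S(2^{11}r/q)\le256(m+r\Delta)/r^2+\Delta$. In both cases
\begin{equation}\label{eq:tail}
S(2^{11}r/q)\le C(m_*/r^2+\Delta_*).
\end{equation}
For $u<2^{11}/q$ or $\delta=1$ use \eqref{eq:trivial}. Otherwise use \eqref{eq:tail} with $r=\min\{qu/2^{11},\sqrt{\delta/2}\}$. This shows that for all $u>0$
\[
S(u)\le C\big(m_*\min\{1,(qu)^{-2}\}+m_*/\delta+\Delta_*\big).
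\]
The sum in the statement equals $\int_0^{a/q}S(u)\,du$, and the claim follows.
\end{proof}

\begin{proposition}\label{prop:energy}
The random function $f(x)=\min\{T(x),\tau\}$ satisfies $\E_A[\En(f)]\le CW/q^2$.
\end{proposition}
\begin{proof}
Consider an edge $xy$ with $k=f(y)-f(x)>0$. Then
\[
k^2\le1+2k(k-1)=1+4\sum_{t=f(x)}^{f(y)-1}(f(y)-t-1),
\]
and the sum runs over exactly those $t<\tau$ with $x\in I_t$ and $y\in U_t$. There are at most $m_*$ such edges. Indeed, if $m=\infty$ then $y\notin A$, and if $m<\infty$ then $x$ is informed before the volume exceeds $m$. Therefore
\begin{equation}\label{eq:expand}
\En(f)\le m_*+4\sum_{t<\tau}\sum_{y\in U_t}e(y,I_t)\,(f(y)-t-1),
\end{equation}
and all summands are nonnegative.

Fix a linear order on $V$, and let $I_t^y=I_t\cup\{z\in I_{t+1}:z<y\}$. Condition on the first $t$ rounds, and suppose that $t<\tau$ and $y\in U_t$. By the Markov property at time $t+1$ and the monotonicity of $h$,
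\[
\E_t[f(y)-t-1]\le\E_t[h(I_{t+1},y)]\le\E_t[h(I_t^y,y)].
\]
The event $\{y\in I_{t+1}\}$ has conditional probability $q\,e(y,I_t)/d(y)$. It is determined by the call of $y$, so it is conditionally independent of $I_t^y$. Consequently
\[
\E_t\big[e(y,I_t)(f(y)-t-1)\big]\le q^{-1}\,\E_t\big[\one_{\{y\in I_{t+1}\}}\,d(y)\,h(I_t^y,y)\big].
\]
Summing over $t$ and $y$, we see that the double sum in \eqref{eq:expand} has expectation at most
\[
q^{-1}\,\E_A\Big[\sum_{y\notin A}d(y)\,h\big(I^y_{T(y)-1},y\big)\Big].
\]
List $V\setminus A$ by increasing $T$, breaking ties by the fixed order. Then $I^y_{T(y)-1}$ consists of $A$ and the predecessors of $y$, and it contains a neighbour of $y$. So Lemma~\ref{lem:packing} bounds the last sum by $CW/q$ for every outcome. As $m_*\le W$, the proof is complete.
\end{proof}

\paragraph{Continuous time.}
Duality transfers tail bounds from \pull to \push. To transfer expectations we pass through continuous time, using a coupling with Poisson clocks of the kind found in \cite{S10,AMP}. Consider the Markov chain of sets that starts at $\{v\}$ and in which each $y\notin I$ joins the current set $I$ at rate $e(y,I)/d(y)$. Let $\Xi$ be the time at which it reaches $V$. By memorylessness, $\Xi$ is distributed as the largest distance from $v$ when the arcs $(x,y)$ have independent exponential lengths with rates $1/d(y)$.

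\begin{lemma}\label{lem:continuous}
We have
\[
\E[\Xi]\le\liminf_{p\to0}\,p\,\E[T_{pull}(G,v,p)]\qquad\text{and}\qquad \E[T_{push}(G,v,q)]\le1+8\kappa q^{-1}\E[\Xi].
\]
\end{lemma}
\begin{proof}
Let $\mathcal L$ be the generator of the chain. One round of \pull with success probability $p$ has transition matrix $\mathrm{Id}+p\mathcal L+O(p^2)$, for fixed $G$. Hence $p\,T_{pull}(G,v,p)$ converges to $\Xi$ in distribution, and Fatou's lemma gives the first claim.

For \push, give each vertex $x$ a list of independent calls, of which it uses the $k$th in the $k$th round after being informed. Let $k_{xy}$ be the position of the first successful call to $y$. The runtime is the largest distance from $v$ for the arc lengths $k_{xy}$.

Give $x$ also an independent Poisson process of rate $1$, and let $\xi_{xy}$ be the time of its $k_{xy}$th point. By the marking theorem the $\xi_{xy}$ are independent and exponential with rates $q/d(x)\ge q/(\kappa d(y))$. So the largest $\xi$-distance from $v$ has expectation at most $\kappa q^{-1}\E[\Xi]$. For fixed $x$ the numbers $k_{xy}$ are distinct, whence
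\[
\sum_{y\in N(x)}\E\big[2^{k_{xy}}e^{-5\xi_{xy}}\big]\le\sum_{k\ge1}2^k6^{-k}=\frac12 .
\]
Let $k(\pi)$ and $\xi(\pi)$ be the two lengths of a self-avoiding path $\pi$ starting at $v$. Different vertices use independent randomness, so $\sum_\pi\E[2^{k(\pi)}e^{-5\xi(\pi)}]\le\sum_{\ell\ge0}2^{-\ell}=2$. By Jensen's inequality,
\[
\E\big[\max_\pi\,(k(\pi)\log2-5\xi(\pi))\big]\le\log2 .
\]
Apply this to the $\xi$-shortest paths from $v$ and use $5/\log2<8$.
\end{proof}

\section{Proofs}

\subsection{Proof of Theorems \ref{thm:regular}, \ref{thm:main} --- the square-root law}\label{sec:upper}

We divide the execution of \pull into $2J$ \emph{targets}, in this order:
\[
\vol(I_t)>m_J,\ \dots,\ \vol(I_t)>m_1,\qquad \vol(U_t)\le m_2,\ \dots,\ \vol(U_t)\le m_{J+1}.
\]
The targets $\vol(I_t)>m_j$ and $\vol(U_t)\le m_{j+1}$ are said to have \emph{level} $m_j$. Every level $m$ lies in $[\delta,M/2]$, so $\Lambda(m)\ge\gamma/2$ by Lemma~\ref{lem:profile}. A target that is met remains met. Since $m_{J+1}<\delta$, the last target means that all vertices are informed.

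\begin{lemma}\label{lem:target}
Let $I_0=A\neq V$, and suppose that the first unmet target has level $m$. Let $s\in\mathbb N$, $\theta=qs$ and $a=\min\{\theta,\Delta\}$. The probability that this target is still unmet after $s$ rounds is at most
\begin{equation}\label{eq:target}
\frac{C}{\theta^2\Lambda(m)}\Big(1+\frac a\delta+\frac{a\Delta}{\max\{m,\vol(A)\}}\Big).
\end{equation}
\end{lemma}
\begin{proof}
Suppose first that the target is $\vol(I_t)>m$. Then $m/2<\vol(A)\le m$; for $m=m_J$ this holds because $m_J<2\delta$. Apply Proposition~\ref{prop:energy} with these values of $s$ and $m$. The function $\tau-f$ equals $\tau$ on $A$ and is supported on $I_{\tau-1}$, which has volume at most $m$. Hence
\[
\En(f)=\En(\tau-f)\ge\Lambda(m)\,\tau^2m/2 .
\]
If the target is unmet after $s$ rounds, then $\tau=s$. Markov's inequality gives \eqref{eq:target}.

Now suppose that the target is $\vol(U_t)\le m/2$. Then $\vol(V\setminus A)\le m$. Apply Proposition~\ref{prop:energy} with no volume cutoff, so that $f=\min\{T,s\}$ and $W\le(1+a/\delta)m$. This function is supported on $V\setminus A$ and equals $s$ on $U_s$. If the target is unmet after $s$ rounds, then $\En(f)\ge\Lambda(m)s^2m/2$, and again Markov's inequality applies.
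\end{proof}

We use the lemma as follows. Suppose that each block of $s$ rounds meets the first unmet target with conditional probability at least $1/2$. There are at most $4\log_2n$ targets. So by the Chernoff bound \pull finishes within $Cs\log n$ rounds with probability at least $1-n^{-3}$.

Let $K\ge2$ be a large absolute constant. The definition of $F_{pp}$ gives, for $\theta\ge KF_{pp}$,
\begin{equation}\label{eq:F}
\frac{1+a/\delta}{\theta^2\gamma}\le\frac1{\theta^2\gamma}+\min\Big\{\frac1{\theta\delta\gamma},\frac{\Delta}{\theta^2\delta\gamma}\Big\}\le\frac2K .
\end{equation}
It remains to handle the last term in \eqref{eq:target}, which matters only while the informed set is small. Put $s_0=\lceil KF_{pp}/q\rceil$ and $\theta_0=\min\{qs_0,\delta\}$.

\begin{lemma}\label{lem:headstart}
If $\vol(A)\ge\theta_0\Delta/16$, then \pull started from $A$ finishes within $Cq^{-1}F_{pp}\log n$ rounds with probability at least $1-n^{-3}$.
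\end{lemma}
\begin{proof}
Take $s=s_0$. For $A$ and all its supersets, the last term in the bracket of \eqref{eq:target} is at most $16a/\theta_0\le16(1+a/\delta)$. By \eqref{eq:F} and $\Lambda(m)\ge\gamma/2$, the bound \eqref{eq:target} is at most $1/2$ if $K$ is large enough.
\end{proof}

\paragraph{Push\&pull.}
As in \cite{G11}, we route the rumour through a vertex $w$ of degree $\Delta$. We claim that \pull started at $w$ reaches volume $\theta_0\Delta/16$ within $s_0$ rounds with probability at least $1/2$. If $\theta_0<16$, then $w$ alone has this volume. So let $\theta_0\ge16$. The neighbours $z$ of $w$ successfully call $w$ during these rounds independently, each with probability at least $\theta_0/(2d(z))$. The volume of the set of those that do has mean $\mu\ge\theta_0\Delta/2\ge8\Delta$ and variance at most $\Delta\mu$. By Chebyshev's inequality it exceeds $\mu/2$ with probability at least $1/2$, as claimed.

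By restarting and Lemma~\ref{lem:headstart}, \pull started at $w$ finishes within $t=Cq^{-1}F_{pp}\log n$ rounds with probability at least $1-2n^{-3}$. The same then holds for \pushpull. By duality, \pushpull started at $v$ informs $w$ within $t$ rounds with probability at least $1-2n^{-3}$. So it finishes within $2t$ rounds with probability at least $1-4n^{-3}\ge1-1/n$.

\paragraph{Pull.}
We prove one bound for each term of the minimum in $F_{pull}$. Both hold with probability at least $1-2n^{-3}$.

For the first we adapt the shortest path argument of \cite{FPRU}. Order $V$ by distance from $v$, and let $S$ consist of the first $\Delta$ vertices. Let $u\in S$, and let $v=x_0,\dots,x_\ell=u$ be a shortest path. For $i\le\ell-2$ we have $N(x_i)\subseteq S$, and no vertex is adjacent to more than three vertices of the path. Hence
\[
\E[T(u)]\le\sum_{i=1}^\ell\frac{d(x_i)}q\le\frac{3\Delta+2\Delta}q .
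\]
By Markov's inequality, restarting and a union bound, all of $S$ is informed within $Cq^{-1}\Delta\log n$ rounds with probability at least $1-n^{-3}$. Since $\vol(S)\ge\delta\Delta$, Lemma~\ref{lem:headstart} applies from then on. The runtime is therefore at most $Cq^{-1}(F_{pp}+\Delta)\log n$.

For the second bound take $s=\lceil Kq^{-1}(F_{pp}+\kappa+\kappa/(\delta\gamma))\rceil$. By Lemma~\ref{lem:profile}, $m\Lambda(m)\ge\delta/2$ for levels $m\le\delta^2/2$, and $m\Lambda(m)\ge\gamma\delta^2/4$ for the other levels. As $a\le\theta$,
\[
\frac{a\Delta}{\theta^2m\Lambda(m)}\le\frac1\theta\max\Big\{2\kappa,\frac{4\kappa}{\delta\gamma}\Big\}\le\frac4K .
\]
Together with \eqref{eq:F} this makes \eqref{eq:target} at most $1/2$ for all targets. So the runtime is at most $Cs\log n$.

\paragraph{Push.}
The bound for \pull holds for every initial vertex. By duality, each fixed vertex is informed by \push within $Cq^{-1}F_{pull}\log n$ rounds with probability at least $1-2n^{-3}$. A union bound completes the proof of Theorem~\ref{thm:main}.

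Finally, $\min\{\delta,1/(\delta\gamma)\}\le\gamma^{-1/2}$ and $\gamma\le2$ imply $F_{\mathcal P}\le C\kappa\gamma^{-1/2}$ for all three protocols. This gives Theorem~\ref{thm:regular}. \qed

\subsection{Proof of Theorem \ref{thm:tight} --- the bounds cannot be improved}\label{sec:lower}

We give one construction for each of the three summands of $F_{push}$. The first two apply to all protocols. To show that a graph has gap at least $c\gamma$, it suffices to find for each $f$ a number $\mu$ with $\|f-\mu\|^2\le C\En(f)/\gamma$.

Let $H$ be a cubic graph with gap at least $c$ on $n_0$ vertices. Such graphs exist for arbitrarily large $n_0$ \cite{HLW}. We take $n_0$ so large, in terms of the other parameters, that $\log n_0\ge\frac12\log n$ in all constructions.

Let $H_L$ arise from $H$ by replacing each edge with a path of length $L\ge1$. It contains two vertices at distance $\ell\ge cL\log n_0$. Given $f$ on $H_L$, let $\mu$ be its average over $V(H)$. The gap of $H$ and the Cauchy--Schwarz inequality along the paths give $\sum_{x\in V(H)}(f(x)-\mu)^2\le CL\,\En(f)$. A second application along the paths gives
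\begin{equation}\label{eq:HL}
\sum_{x\in V(H_L)}(f(x)-\mu)^2\le CL^2\,\En(f).
\end{equation}

We also need a first moment bound. Call an edge \emph{used} in a round if a successful call is made along it in either direction. Suppose that the rumour has to traverse a path of at least $\ell$ edges within some subgraph, and that at each vertex the expected number of edges of this subgraph used in one round is at most $p$. The probability that it does so within $t$ rounds is at most $\binom t\ell p^\ell\le(etp/\ell)^\ell$. Hence
\begin{equation}\label{eq:first}
\Prob[T_{\mathcal P}>\ell/(6p)]\ge1/2 .
\end{equation}

\paragraph{Long paths.}
Let $L=\lceil\gamma^{-1/2}\rceil$. Blow up $H_L$, replacing each vertex by $\delta$ independent vertices and each edge by a complete bipartite graph. The degrees lie in $\{2\delta,3\delta\}$. Blowing up does not change the nonzero eigenvalues of the walk, so the gap is at least $c\gamma$ by \eqref{eq:HL}. We may take $p=3q$ in \eqref{eq:first}, which gives the lower bound $cq^{-1}\gamma^{-1/2}\log n$.

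\paragraph{Busy endpoints.}
If $\gamma>\delta^{-2}$, then $F_{pp}\le2\gamma^{-1/2}$ and the first construction already matches $F_{pp}$. Otherwise put
\[
D=\min\{\Delta,\lfloor1/(\delta\gamma)\rfloor\}\ge\delta,\qquad L=\lfloor(\delta D\gamma)^{-1/2}\rfloor\ge1 .
\]
Attach to each vertex $x$ of $H_L$ its own copy of $K_{\delta,D}$, identifying $x$ with a vertex of degree $D$. The degrees lie in $[\delta,D+3]$. The copy has volume at most $5\delta D$, and each of its vertices $z$ is within distance $2$ of $x$. So $(f(z)-\mu)^2\le2(f(x)-\mu)^2+4\En_x(f)$, where $\En_x$ is the sum over the edges of the copy. With \eqref{eq:HL} we get
\[
\|f-\mu\|^2\le C\delta DL^2\En(f)\le C\En(f)/\gamma .
\]
The rumour has to cross $\ell$ edges of $H_L$, and for this subgraph we may take $p=6q/D$. Thus \eqref{eq:first} gives the lower bound $cq^{-1}DL\log n$. Finally,
\[
DL\ge\frac12\sqrt{\frac D{\delta\gamma}}\ge c\min\Big\{\frac1{\delta\gamma},\sqrt{\frac\Delta{\delta\gamma}}\Big\}.
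\]

\paragraph{A pendant part.}
Blow up $H$ with sets of size $\Delta$. This gives a $3\Delta$-regular graph with gap at least $c$ on a vertex set $V_0$. Add a set $V_1$, joined to $k$ distinct vertices of $V_0$ by one edge each, as follows.
\begin{itemize}
\item If $\gamma\ge1/\delta$, then $V_1$ is a single vertex and $k=\delta$.
\item If $\gamma<1/\delta$, then $V_1$ is a clique on $\delta+1$ vertices, $k=\lceil\gamma\delta^2\rceil\le\delta$, and the $k$ edges form a matching.
\end{itemize}
The degrees lie in $[\delta,3\Delta+1]$. Let $\mu$ and $\mu_1$ be the averages of $f$ over $V_0$ and $V_1$. Then
\[
\Delta\sum_{V_0}(f-\mu)^2\le C\En(f),\qquad \delta\sum_{V_1}(f-\mu_1)^2\le\En(f).
\]
For each of the $k$ edges $xy$ with $x\in V_1$, write $\mu_1-\mu=(\mu_1-f(x))+(f(x)-f(y))+(f(y)-\mu)$. Squaring and summing yields $k(\mu_1-\mu)^2\le C\En(f)$. Hence $\|f-\mu\|^2\le C(1+\vol(V_1)/k)\En(f)\le C\En(f)/\gamma$.

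Start \pull in $V_1$, or \push in $V_0$. The rumour crosses between the two sets only when a vertex of $V_0$ successfully calls $V_1$. In each round this has probability at most $qk/(3\Delta)\le1/3$. So it does not happen in the first $t$ rounds with probability at least $e^{-qkt/\Delta}$. With probability at least $n^{-1/2}$ the runtime therefore exceeds $\Delta\log n/(2qk)$. In both cases
\[
\frac\Delta k\ge\frac14\min\Big\{\Delta,\frac\Delta\delta\Big(1+\frac1{\delta\gamma}\Big)\Big\}.
\]
Choosing the construction that belongs to the largest summand of $F_{\mathcal P}$ proves the theorem. \qed

\subsection{Proof of Theorem \ref{thm:walk}, Corollary \ref{cor:cover} --- mixing, hitting and cover times}\label{sec:walk}

It suffices to prove Theorem~\ref{thm:walk} for \pull. Indeed, \pushpull is at least as fast. Moreover the bounds hold for all $q$, so Lemma~\ref{lem:continuous} transfers them to \push.

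\paragraph{The spectral profile.}
For a target of level $m$ take $s=\lceil K\kappa q^{-1}\Lambda(m)^{-1/2}\rceil$ in Lemma~\ref{lem:target}. We have $a/\delta\le\kappa$. If $m>\delta^2/2$, then $a\Delta/m\le2\kappa^2$. If $m\le\delta^2/2$, then $a\Delta/m\le\theta\kappa$ and $\Lambda(m)\ge1/2$. In both cases \eqref{eq:target} is at most $C/K\le1/2$. So once the earlier targets are met, this one is met after at most $2s$ rounds in expectation. Summing over the targets gives
\[
\E[T_{pull}(G,v,q)]\le C\kappa q^{-1}\sum_{j=1}^J\Lambda(m_j)^{-1/2}.
\]

\paragraph{The log-Sobolev constant and the mixing time.}
If the support of $f$ has volume at most $m_j$, then Jensen's inequality gives $\sum_xd(x)f(x)^2\log(Mf(x)^2/\|f\|^2)\ge\|f\|^2j\log2$. Hence $\Lambda(m_j)\ge\rho j\log2$.

Next let $S$ be the support of a function attaining $\Lambda(m_j)$, and let $Q$ be the restriction of $(\mathrm{Id}+P)/2$ to $S\times S$. Then $Q$ has the eigenvalue $1-\Lambda(m_j)/2\ge e^{-\Lambda(m_j)}$. The row sums of $Q^{t_{\rm mix}}$ are at most $\frac32\,2^{-j}\le(3/4)^j$. Hence $\Lambda(m_j)\ge j\log(4/3)/t_{\rm mix}$.

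Since $\sum_{j\le J}j^{-1/2}\le C\sqrt{\log n}$, the second and third bounds follow from the first.

\paragraph{The hitting time.}
The commute time between $x$ and $y$ equals $2|E|$ times their effective resistance \cite{CRRST}. By Dirichlet's principle, every $f$ therefore satisfies
\begin{equation}\label{eq:resistance}
(f(x)-f(y))^2\le\frac{t_{\rm hit}}{|E|}\,\En(f)\qquad\text{for all }x,y\in V.
\end{equation}
Take $f=T$, $x=v$ and a vertex $y$ that is informed last. Theorem~\ref{thm:energy} gives $\E[T_{pull}(G,v,q)^2]\le C\kappa q^{-2}t_{\rm hit}$. This completes the proof of Theorem~\ref{thm:walk}. \qed

\begin{proof}[Proof of Corollary \ref{cor:cover}]
We use $t_{\rm hit}\le t_{\rm cov}$ and Feige's bound $t_{\rm cov}\ge cn\log n$ \cite{Feige}. Theorem~\ref{thm:walk} gives $\mathcal R(G)\ge c_\kappa\sqrt{t_{\rm cov}}\ge c_\kappa\sqrt{n\log n}$.

For the bound $c_\kappa\delta$, let $A_1\subset\dots\subset A_{n-1}$ be the states visited by the continuous-time chain before it reaches $V$. Thus $|A_i|=i$. Let $e_i$ be the number of edges leaving $A_i$. The chain leaves $A_i$ at rate at least $e_i/\Delta$, so $\E[\Xi]\le\Delta\,\E[\sum_i1/e_i]$. Applying \eqref{eq:resistance} to $\one_{A_i}$ gives $1/e_i\le2t_{\rm hit}/(n\delta)$.

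If $i<j\le i+\delta/2$, then at least $(j-i)\delta/2$ edges leave $A_j\setminus A_i$. Each of them leaves $A_i$ or $A_j$, so $e_i+e_j\ge(j-i)\delta/2$. Split the indices into at most $3n/\delta$ intervals of at most $\lceil\delta/2\rceil$ integers each. If $i$ minimises $e_i$ in its interval, then $e_j\ge|j-i|\delta/4$ throughout that interval. Consequently
\[
\E[\Xi]\le\Delta\cdot\frac{3n}\delta\Big(\frac{2t_{\rm hit}}{n\delta}+\frac{8(1+\log\delta)}\delta\Big)\le C\kappa\,\frac{t_{\rm cov}}\delta .
\]
Since $t_{\rm cov}\ge\delta$, Lemma~\ref{lem:continuous} yields $\E[T_{push}(G,v,1)]\le C\kappa^2t_{\rm cov}/\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:robust} --- the law survives edge deletions}\label{sec:robust}

We mark quantities of $\tilde G$ by a tilde and put $\eta=(1/2-\varepsilon)\gamma_0$. Every degree drops by at most half, so $\tilde\kappa\le2\kappa$. The deleted edges contribute at most $2\eta\|f\|^2$ to $\En(f)$, and at most $\eta\|f\|^2$ if $f\ge0$.

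If $\mu$ is the degree-weighted mean of $f$ in $G$, it follows that
\[
\tilde\En(f)=\tilde\En(f-\mu)\ge(\gamma_0-2\eta)\|f-\mu\|^2\ge2\varepsilon\gamma_0\sum_x\tilde d(x)(f(x)-\mu)^2 .
\]
So $\tilde G$ is connected and $\tilde\gamma\ge2\varepsilon\gamma_0$. By Lemma~\ref{lem:profile}, $\tilde\Lambda(\tilde m_j)\ge\varepsilon\gamma_0$ for all $j\ge1$.

Now let $j\ge3$. The minimum defining $\tilde\Lambda(\tilde m_j)$ is attained by some $f\ge0$, and its support has volume at most $M/4$ in $G$. Lemma~\ref{lem:profile}, applied to $G$, gives
\[
\tilde\En(f)\ge\big(\tfrac34\gamma_0-\eta\big)\|f\|^2\ge\tfrac14\gamma_0\sum_x\tilde d(x)f(x)^2 .
\]
Thus $\tilde\Lambda(\tilde m_j)\ge\gamma_0/4$ for $j\ge3$. The first bound of Theorem~\ref{thm:walk} now gives the claimed runtime.

For the last statement, join two copies of $K_k$ by a $j$-regular bipartite graph, where $1\le j\le k/2$. The result is regular of degree $d=k-1+j$. Its adjacency matrix has the eigenvalues $d$ and $k-1-j$, and all others are at most $j-1\le k-1-j$. Hence $\gamma=2j/d$. Deleting the bipartite graph removes exactly a $\gamma/2$ fraction of the edges at each vertex and disconnects the graph. \qed

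\end{document}
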